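\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\D}{\mathbb D}
\newcommand{\Bel}{\mathrm{Bel}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Cl}{\operatorname{Cl}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\short}{\operatorname{short}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\cB}{\mathcal B}
\newcommand{\hT}{\widehat T}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem*{copytheo}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{de}[theo]{Definition}
\theoremstyle{remark}
\newtheorem*{Rem}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[David--Fuchsian b-groups]{David--Fuchsian b-groups for every Riemann surface of infinite type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Matsuda found points of the Bers boundary at which the complex structure of a surface degenerates but its topology does not. His surfaces have positive systole and infinitely many closed geodesics of bounded length. We remove both assumptions: the Bers boundary of every infinite-dimensional Teichm\"uller space contains a complex submanifold, biholomorphic and bi-Lipschitz equivalent to the unit ball of $\ell^\infty$, which consists of such David--Fuchsian b-groups. We also determine the closure of the set of these groups. It is the part of the Bers boundary lying over the boundary of the asymptotic Teichm\"uller space.
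\end{abstract}

\maketitle

\section{Introduction}

Let $\Gamma$ be a Fuchsian group acting on the unit disk $\D$, and let $R=\D/\Gamma$. The Bers embedding realizes the Teichm\"uller space of $\Gamma$ as a bounded domain $T(\Gamma)$ in the Banach space $B(\Gamma)$ of bounded holomorphic quadratic differentials. A point $\varphi$ of the Bers boundary $\partial T(\Gamma)$ is the Schwarzian derivative of a univalent function $W_\varphi$, which conjugates $\Gamma$ to a Kleinian group. The shape of the image of $W_\varphi$ records how the surface has degenerated.

When $\Gamma$ is finitely generated and of the first kind, Bers \cite{B} and Maskit \cite{Mas} showed that this image is never a Jordan domain. Matsuda \cite{Mat1} proved that surfaces of infinite type can behave differently. He constructed boundary points for which $W_\varphi$ extends to a David homeomorphism of the sphere, named them \emph{David--Fuchsian b-groups}, and found an infinite-dimensional holomorphic family of them. His construction stretches collars and controls the Bers embedding by an estimate of McMullen \cite{McM}. It therefore needs infinitely many homotopically independent closed geodesics of bounded length, and it needs the infimum $\short(R)$ of the lengths of closed geodesics to be positive. For a general infinitely generated group of the first kind, even the existence of a one-dimensional family is left open in \cite[Section 6]{Mat1}.

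We show that no assumption on the geometry of $R$ is needed, and we locate the resulting groups. Let $B_0(\Gamma)$ be the subspace of differentials that vanish at infinity on $R$. Write $\hat\varphi$ and $\hT(\Gamma)$ for the images of $\varphi$ and $T(\Gamma)$ in $B(\Gamma)/B_0(\Gamma)$. The domain $\hT(\Gamma)$ is the Bers model of the asymptotic Teichm\"uller space \cite{EGL,EMS}. Our method is to take a path in $T(\Gamma)$ whose image converges to a point of $\partial\hT(\Gamma)$, and to replace its time parameter by a slowly varying function on $R$. This gives the main result.

\begin{copytheo}[Theorem \ref{main}]
Let $\Gamma$ be any Fuchsian group with $\dim T(\Gamma)=\infty$, and let $D$ be the open unit ball of $\ell^\infty$. For every $\varphi_0\in T(\Gamma)$ and $\delta>0$ there is a holomorphic bi-Lipschitz embedding $F:D\to B(\Gamma)$ whose image is a complex submanifold, is contained in $\partial T(\Gamma)$, consists of David--Fuchsian b-groups, and satisfies
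\[
\|F(a)-\varphi_0\|<\dist(\hat\varphi_0,\partial\hT(\Gamma))+\delta\qquad(a\in D).
\]
The distortion of the David maps can be made to grow on $R$ as slowly as one wishes.
\end{copytheo}

Groups with torsion, groups of the second kind and the trivial group are allowed. The hypothesis on the dimension is necessary, by the theorem of Bers and Maskit. The distance bound is also optimal, as the second result shows.

\begin{copytheo}[Theorem \ref{closure}]
Let $\dim T(\Gamma)=\infty$. The distance from $\varphi_0\in T(\Gamma)$ to the set of David--Fuchsian b-groups equals $\dist(\hat\varphi_0,\partial\hT(\Gamma))$. The closure of this set is
\[
\{\varphi\in\partial T(\Gamma)\mid\hat\varphi\in\partial\hT(\Gamma)\}.
\]
It contains every boundary point for which the image of $W_\varphi$ is a Jordan domain, and it is never the whole Bers boundary.
\end{copytheo}

Section \ref{sec:pre} collects the known results that we use. Section \ref{sec:slow} estimates the Bers projection of a slowly varying Beltrami coefficient. In Section \ref{sec:con} we construct David--Fuchsian b-groups and extend the theorem of Bers and Maskit to all Fuchsian groups. The two theorems above are proved in Section \ref{sec:fam}. Section \ref{sec:comp} compares them with earlier work and gives an application to maximal cusps.

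\section{Preliminaries}\label{sec:pre}

\subsection{Teichm\"uller theory and Kleinian groups}

The facts in this subsection are classical; see \cite{QC,Nag}. Let $\pi:\D\to R$ be the projection, $d$ the quotient of the hyperbolic distance, and $\Delta(p,r)$ the open ball in $R$. Closed balls are compact. We fix a base point $o\in R$ and write $p\to\infty$ when $d(o,p)\to\infty$. A statement holds \emph{over} $E\subset R$ if it holds almost everywhere on $\pi^{-1}(E)$.

Put $\D^*=\hat{\mathbb C}\setminus\Cl(\D)$. An element $A\in\Aut(\D)$ acts on Beltrami differentials on $\D$ by $A^*\mu=(\mu\circ A)\overline{A'}/A'$, and on holomorphic quadratic differentials on $\D^*$ by $A^*\varphi=(\varphi\circ A)(A')^2$. For $w\in\D$ define
\[
\varphi\langle w\rangle=(1-|w|^2)^2\,\bar w^{-4}\varphi(1/\bar w),
\]
extended by continuity to $w=0$. This is complex linear in $\varphi$, and $|(A^*\varphi)\langle w\rangle|=|\varphi\langle Aw\rangle|$. Local uniform convergence of differentials means that of these functions on $\D$. If $\varphi$ is $\Gamma$-invariant, we put
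\[
|\varphi|_p=|\varphi\langle w\rangle|\quad(p=\pi(w)),\qquad\|\varphi\|=\sup_{p\in R}|\varphi|_p .
\]
The invariant differentials of finite norm form $B(\Gamma)$. This space is finite-dimensional exactly when $\Gamma$ is finitely generated of the first kind. Closures and boundaries in $B(\Gamma)$ refer to the norm.

Let $L^\infty(\Gamma)$ be the space of bounded $\Gamma$-invariant Beltrami differentials on $\D$, and $\Bel(\Gamma)$ its open unit ball. For $\mu\in\Bel(\Gamma)$, let $f_\mu$ be the quasiconformal map of $\hat{\mathbb C}$ with dilatation $\mu$ on $\D$ and $0$ on $\D^*$, normalized by $f_\mu(z)=z+O(1/z)$. The \emph{Bers projection} is
\[
\cB:\Bel(\Gamma)\to B(\Gamma),\qquad\cB(\mu)=S(f_\mu|_{\D^*}),
\]
where $S$ is the Schwarzian derivative. It is holomorphic and open, and its derivative is surjective at every point. Its image is the bounded domain $T(\Gamma)$. For the trivial group we write $\Bel(1)$ and $T(1)$.

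Let $\Sigma_0$ be the compact family of univalent functions $z+O(1/z)$ on $\D^*$, and let $\mathcal U$ be the set of their Schwarzian derivatives, with the topology of local uniform convergence. Then $S:\Sigma_0\to\mathcal U$ is a homeomorphism, whose inverse we denote by $\varphi\mapsto W_\varphi$. We have $\Cl(T(\Gamma))\subset\mathcal U$. For $\varphi\in\mathcal U\cap B(\Gamma)$, the relation $W_\varphi\circ\gamma=\chi_\varphi(\gamma)\circ W_\varphi$ defines an isomorphism $\chi_\varphi$ of $\Gamma$ onto a Kleinian group.

We call $\varphi\in\mathcal U$ \emph{Jordan} if $W_\varphi(\D^*)$ is a Jordan domain. In that case $W_\varphi$ extends continuously and injectively to $\Cl(\D^*)$. Every point of $T(1)$ is Jordan.

\subsection{David maps}

Write $K_\mu=(1+|\mu|)/(1-|\mu|)$. An orientation-preserving homeomorphism of class $W^{1,1}_{\mathrm{loc}}$ with dilatation $\mu$ is a \emph{David map} \cite{D} if there are constants $C,\alpha,t_0>0$ such that $\{K_\mu>t\}$ has spherical area at most $Ce^{-\alpha t}$ for $t>t_0$.

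\begin{theo}[Tukia \cite{Tuk}; see also {\cite[Section 1]{Zak}}]\label{tukia}
A sequence of David maps of $\mathbb C$ with common constants $C,\alpha,t_0$, all fixing two given points, has a subsequence converging locally uniformly to a David map.
\end{theo}

A \emph{gauge} is a Borel function $\omega:R\to[1,\infty)$ with $\omega(p)\to\infty$ as $p\to\infty$. The first two terms below come from \cite{Mat1}.

\begin{de}
A \emph{topological quasi-Fuchsian b-group} is a Jordan point $\varphi\in\partial T(\Gamma)$. It is a \emph{David--Fuchsian b-group} if $W_\varphi$ extends to a David map $f$ of $\hat{\mathbb C}$ with $f\circ\gamma=\chi_\varphi(\gamma)\circ f$ for all $\gamma\in\Gamma$. It has \emph{growth at most $\omega$} if, moreover, $f$ can be chosen locally quasiconformal on $\D$, with dilatation $\mu$ satisfying $K_\mu\le\max\{K_0,\omega\circ\pi\}$ for some constant $K_0$.
\end{de}

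Every gauge dominates a gauge $\omega$ such that
\begin{equation}\label{expint}
\int_\D e^{q\,\omega\circ\pi}\,dx\,dy<\infty\qquad\text{for all }q>0.
\end{equation}
Indeed, choose $t_n\uparrow\infty$ so that $\{w\in\D\mid d(o,\pi(w))\ge t_n\}$ has Euclidean area at most $e^{-n^2}$, and take the minimum of the given gauge and $1+\#\{n\ge1\mid t_n\le d(o,p)\}$.

\subsection{The barycentric section}

For $\mu\in\Bel(1)$, let $w^\mu$ be the quasiconformal self-map of $\D$ with dilatation $\mu$ that fixes $1,i,-1$. Its boundary values and $\cB(\mu)$ determine each other.

\begin{theo}[Douady--Earle \cite{DE}]
Every orientation-preserving homeomorphism $h$ of $\partial\D$ has an extension $E(h)$, a diffeomorphism on $\D$, with the following properties. The operator $E$ commutes with pre- and post-composition by $\Aut(\D)$, and $E(\mathrm{id})=\mathrm{id}$. If homeomorphisms $h_n$ converge uniformly to a homeomorphism $h$, then $E(h_n)\to E(h)$ locally uniformly on $\D$ with all derivatives. For $\mu\in\Bel(1)$, the dilatation of $E(w^\mu|_{\partial\D})$ belongs to $\Bel(1)$ and depends continuously on $\mu$ in the $L^\infty$ norm.
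\end{theo}

Denote this dilatation by $\sigma(\cB(\mu))$. Then $\sigma:T(1)\to\Bel(1)$ is a continuous section of $\cB$, its values are continuous functions, $\sigma(0)=0$, and $\sigma(A^*\varphi)=A^*\sigma(\varphi)$. In particular,
\begin{equation}\label{inv}
T(\Gamma)=T(1)\cap B(\Gamma),\qquad\sigma(T(\Gamma))\subset\Bel(\Gamma).
\end{equation}

\begin{lem}\label{qclimit}
Let $\varphi\in T(1)$ and $A_n\in\Aut(\D)$. If $A_n^*\varphi\to\theta$ locally uniformly, then $\theta\in T(1)$ and $\sigma(A_n^*\varphi)(0)\to\sigma(\theta)(0)$.
\end{lem}

\begin{proof}
The coefficients $\mu_n=A_n^*\sigma(\varphi)$ all have the same norm. Hence every subsequence has a further subsequence along which $f_{\mu_n}$ and $w^{\mu_n}$ converge uniformly to quasiconformal maps $f_\mu$ and $g$. Thus $\theta=\cB(\mu)$. The maps $f_{\mu_n}\circ(w^{\mu_n})^{-1}$ are conformal on $\D$, hence so is $f_\mu\circ g^{-1}$, and $g=w^\mu$. Now use the continuity of $E$.
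\end{proof}

\subsection{Asymptotic classes}

Let $B_0(\Gamma)$ be the closed subspace of those $\varphi\in B(\Gamma)$ with $|\varphi|_p\to0$ as $p\to\infty$. For compact $R$ it is all of $B(\Gamma)$. We give $B(\Gamma)/B_0(\Gamma)$ the quotient norm. The image $\hT(\Gamma)$ of $T(\Gamma)$ is bounded, open and connected.

A \emph{limit at infinity} of $\varphi\in B(\Gamma)$ is a locally uniform limit of a sequence $A_n^*\varphi$, where $A_n\in\Aut(\D)$ and $\pi(A_n(0))\to\infty$. For such $A_n$ and $\psi\in B_0(\Gamma)$, we have $A_n^*\psi\to0$ locally uniformly. So the limits at infinity of $\varphi$ depend only on $\hat\varphi$, and Lemma \ref{qclimit} gives
\begin{equation}\label{liminf}
\hat\varphi\in\hT(\Gamma)\ \Longrightarrow\ \text{every limit at infinity of $\varphi$ lies in }T(1).
\end{equation}

\section{Slowly varying deformations}\label{sec:slow}

\subsection{A local estimate for the Bers projection}

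The following estimate takes the place of McMullen's inequality. Estimates of this kind underlie the asymptotic Bers map \cite{EGL}; see also \cite[Section 4]{Mat2}. What matters here is that the constants do not depend on $\Gamma$ or $p$.

\begin{lem}\label{local}
For $k<1$ and $\varepsilon>0$ there are $r,\delta>0$ with the following property. If $\mu,\nu\in\Bel(\Gamma)$ have norm at most $k$ and $|\mu-\nu|\le\delta$ over $\Delta(p,r)$, then $|\cB(\mu)-\cB(\nu)|_p\le\varepsilon$.
\end{lem}

\begin{proof}
After conjugating $\Gamma$, we may assume $p=\pi(0)$. Let $\mathcal T$ be the Beurling transform. The function $h_\mu=(f_\mu)_{\bar z}$ satisfies $h_\mu=\mu(1+\mathcal Th_\mu)$. The coefficient of $1/z$ in $f_\mu$ is $\frac1\pi\int_\D h_\mu$, so
\[
\cB(\mu)\langle0\rangle=-\frac6\pi\int_\D h_\mu .
\]
Choose $q>2$ with $k\|\mathcal T\|_{L^q\to L^q}<1$. Then $\|1+\mathcal Th_\nu\|_{L^q(\D)}\le C(k)$. We have
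\[
h_\mu-h_\nu=\mu\,\mathcal T(h_\mu-h_\nu)+(\mu-\nu)(1+\mathcal Th_\nu),
\]
and $\mathcal T$ is an isometry of $L^2$. With $1/q+1/q'=1/2$, it follows that
\[
\|h_\mu-h_\nu\|_{L^2}\le\frac{C(k)}{1-k}\,\|\mu-\nu\|_{L^{q'}(\D)}.
\]
The last norm tends to $0$, uniformly in $\mu$ and $\nu$, as $\delta\to0$ and $r\to\infty$.
\end{proof}

In particular, $\cB(\mu)-\cB(\nu)\in B_0(\Gamma)$ whenever $|\mu-\nu|$ vanishes at infinity on $R$.

\subsection{Deformation along a path}

Let $(\varphi_t)$ be a continuous path in $T(\Gamma)$, and put $\mu_t=\sigma(\varphi_t)$. For a continuous function $\tau$ from $R$ to the parameter interval, define
\begin{equation}\label{mutau}
\mu_\tau(w)=\mu_{\tau(\pi(w))}(w).
\end{equation}
This is a continuous $\Gamma$-invariant Beltrami differential.

\begin{lem}\label{path}
Let the parameter interval be compact, let $\max_t\|\mu_t\|_\infty\le k<1$, and let $\varepsilon>0$. There are $r,\eta>0$ such that the following hold for all $p$, all $\tau$, and all $\mu,\nu\in\Bel(\Gamma)$ of norm at most $k$.
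\begin{enumerate}
\item If $\mu=\nu$ over $\Delta(p,r)$, then $|\cB(\mu)-\cB(\nu)|_p\le\varepsilon$.
\item If $\mu=\mu_\tau$ over $\Delta(p,r)$, and the oscillation of $\tau$ on this ball is at most $\eta$, then $|\cB(\mu)-\varphi_{\tau(p)}|_p\le\varepsilon$.
\end{enumerate}
Both statements persist if $r$ is increased or $\eta$ is decreased.
\end{lem}

\begin{proof}
Take $r,\delta$ from Lemma \ref{local}. Choose $\eta$ so that $|t-t'|\le\eta$ implies $\|\mu_t-\mu_{t'}\|_\infty\le\delta$. For (2), compare $\mu$ with $\mu_t$, where $t=\tau(p)$.
\end{proof}

\subsection{Paths to the boundary of $\hT(\Gamma)$}

For Riemann surfaces, the next two lemmas are part of the theory developed in \cite{EGL,EMS,Fle}. We include proofs, which also cover groups with torsion.

\begin{lem}\label{quot}
Let $\dim B(\Gamma)=\infty$. Then $\|\hat\varphi\|=\limsup_{p\to\infty}|\varphi|_p$ for all $\varphi\in B(\Gamma)$, and $\{0\}\ne B_0(\Gamma)\ne B(\Gamma)$. In particular, $\partial\hT(\Gamma)\neq\emptyset$.
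\end{lem}

\begin{proof}
Clearly $\|\hat\varphi\|\ge\limsup|\varphi|_p$. For the converse, rescale $\varphi$ so that $\varphi_t=t\varphi$ lies in $T(\Gamma)$ for $0\le t\le1$. Given $\varepsilon>0$, take $r,\eta$ from Lemma \ref{path}. Given a compact set $C\subset R$, choose an $\eta/(2r)$-Lipschitz function $\tau:R\to[0,1]$ with compact support and with $\tau=1$ on $C$. Then $\psi=\cB(\mu_\tau)$ lies in $B_0(\Gamma)$, and $|\psi-\tau(p)\varphi|_p\le\varepsilon$ for every $p$. Hence
\[
\|\hat\varphi\|\le\|\varphi-\psi\|\le\varepsilon+\sup_{p\notin C}|\varphi|_p .
\]
This proves the formula. Since $|\psi-\varphi|_p\le\varepsilon$ on $C$, we also get $B_0(\Gamma)\ne\{0\}$.

Suppose that $B_0(\Gamma)=B(\Gamma)$. As the dimension is infinite, there are $\theta_n$ of norm $1$ vanishing at $\infty\in\D^*$ to higher and higher order. They tend to $0$ locally uniformly. After passing to a subsequence, the compact sets $E_n=\{p\mid|\theta_n|_p\ge4^{-n}\}$, $n\ge1$, are pairwise disjoint and leave every compact set. Then $\theta=\sum\theta_n$ converges locally uniformly and $\|\theta\|\le4/3$. But $|\theta|_p\ge2/3$ at some point of each $E_n$, so $\theta\notin B_0(\Gamma)$, a contradiction.
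\end{proof}

\begin{lem}[cf.\ Earle--Markovic--\v Sari\'c \cite{EMS}]\label{fiber}
Two points $\varphi,\psi\in T(\Gamma)$ with $\hat\varphi=\hat\psi$ can be joined by a path in $T(\Gamma)\cap(\varphi+B_0(\Gamma))$.
\end{lem}

\begin{proof}
Let $A_n\in\Aut(\D)$ with $\pi(A_n(0))\to\infty$. Along a subsequence, $A_n^*\varphi$ and $A_n^*\psi$ converge to a common limit. By Lemma \ref{qclimit}, along this subsequence,
\[
|\sigma(\varphi)-\sigma(\psi)|(A_n(0))=|\sigma(A_n^*\varphi)(0)-\sigma(A_n^*\psi)(0)|\to0 .
\]
Thus $|\sigma(\varphi)-\sigma(\psi)|$ vanishes at infinity on $R$. By Lemma \ref{local}, $t\mapsto\cB((1-t)\sigma(\varphi)+t\sigma(\psi))$ is a path as required.
\end{proof}

Call $\xi\in\partial\hT(\Gamma)$ \emph{accessible} if it is the limit of a continuous path $[0,\infty)\to\hT(\Gamma)$.

\begin{prop}\label{lift}
Let $\dim T(\Gamma)=\infty$ and $\varphi_0\in T(\Gamma)$.
\begin{enumerate}
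\item For every accessible $\xi$, there is a continuous path $(\varphi_t)_{t\ge0}$ in $T(\Gamma)$ starting at $\varphi_0$ with $\hat\varphi_t\to\xi$.
\item For every $\varepsilon>0$, the point $\xi$ and the path can be chosen so that
\[
\sup_{t}\|\hat\varphi_t-\hat\varphi_0\|\le\dist(\hat\varphi_0,\partial\hT(\Gamma))+\varepsilon .
\]
\end{enumerate}
\end{prop}

\begin{proof}
Consider a closed segment in $\hT(\Gamma)$ with direction $\hat\theta$. If $\psi\in T(\Gamma)$ lies over one of its points, then $\psi+t\theta\in T(\Gamma)$ for small $|t|$. By compactness, the segment can be cut into finitely many pieces that lift to $T(\Gamma)$. Lemma \ref{fiber} joins consecutive lifts inside a fiber. So the segment lifts, with any prescribed initial point, once we allow its parametrization to pause finitely many times.

Since $\hT(\Gamma)$ is open and connected, an accessible point is the limit of a path that starts at $\hat\varphi_0$ and consists of a sequence of closed segments in $\hT(\Gamma)$. Lifting these in turn proves (1). For (2), take a segment of length at most $\dist(\hat\varphi_0,\partial\hT(\Gamma))+\varepsilon$ from $\hat\varphi_0$ to $\partial\hT(\Gamma)$. Let $\xi$ be its first point outside $\hT(\Gamma)$, and lift $[\hat\varphi_0,\xi)$ in the same way.
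\end{proof}

The path $(\varphi_t)$ itself need not converge.

\section{Construction of David--Fuchsian b-groups}\label{sec:con}

Starting from a path given by Proposition \ref{lift}, we
\begin{itemize}
\item define a sequence in $T(\Gamma)$ by means of a slowly varying function, in Subsection \ref{sub:method},
\item prove that it converges in norm, in Subsection \ref{sub:conv},
\item obtain a David--Fuchsian b-group as its limit, in Subsection \ref{sub:david}, and
\item decide which Jordan points are interior points, in Subsection \ref{sub:int}.
\end{itemize}

\subsection{Construction method}\label{sub:method}

Assume $\dim T(\Gamma)=\infty$. Fix a continuous path $(\varphi_t)_{t\ge0}$ in $T(\Gamma)$ with $\hat\varphi_t\to\xi\in\partial\hT(\Gamma)$, and a representative $\varphi_*\in B(\Gamma)$ of $\xi$. Put $\mu_t=\sigma(\varphi_t)$. Fix also a gauge $\omega$ satisfying \eqref{expint}, a number $\varepsilon>0$, and a number $\kappa$ with $\|\mu_0\|_\infty\le\kappa<1$. For $n\ge0$ set
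\begin{gather*}
\varepsilon_n=2^{-n}\varepsilon,\qquad k_n=\max\Bigl\{\kappa,\ \max_{t\le n+1}\|\mu_t\|_\infty\Bigr\},\\
e_n=\sup_{t\ge n}\|\hat\varphi_t-\xi\|,\qquad l=\sup_{t\ge0}\|\hat\varphi_t-\hat\varphi_0\|.
\end{gather*}
Then $k_n<1$ and $e_n\downarrow0$.

Apply Lemma \ref{path} to the path on $[0,n+1]$, with $k_n$ and $\varepsilon_n$, to obtain $r_n$ and $\eta_n$. We arrange that $1\le r_0\le r_1\le\cdots$ and $1\ge\eta_0\ge\eta_1\ge\cdots$, and we put $s_n=\eta_n/(2r_n)$. Thus an $s_n$-Lipschitz function oscillates by at most $\eta_n$ on a ball of radius $r_n$.

Next choose closed balls $C_n$ with center $o$ and radii $\rho_n\uparrow\infty$ such that, for $p\notin C_n$ and $0\le t\le n+1$,
\begin{equation}\label{Cn}
|\varphi_t-\varphi_*|_p\le\|\hat\varphi_t-\xi\|+\varepsilon_n,\qquad
|\varphi_t-\varphi_0|_p\le l+\varepsilon_n,\qquad
\frac{1+k_n}{1-k_n}\le\omega(p).
\end{equation}
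This is possible by Lemma \ref{quot}, because $\{\varphi_t\mid t\le n+1\}$ is compact in norm.

\begin{de}
For a continuous function $\tau:R\to[0,\infty)$, let
\[
Z_n=\{p\in R\mid\tau>n\text{ at some point of }\Delta(p,r_n)\}.
\]
We call $\tau$ \emph{slow} if, for all $n\ge0$ and $p\in Z_n$, we have $p\notin C_n$ and the oscillation of $\tau$ on $\Delta(p,r_n)$ is at most $\eta_n$.
\end{de}

Let $\tau$ be slow. If $p\in Z_n$, then $\tau>n-1$ on all of $\Delta(p,r_n)$. Hence
\[
\{\tau>n\}\subset Z_n\subset\{\tau>n-1\},
\]
so the sets $Z_n$ decrease and have empty intersection. To allow further deformation where $\tau$ vanishes, put
\[
\Lambda_\tau=\{\lambda\in L^\infty(\Gamma)\mid\lambda=0\text{ over }\{\tau>0\},\ \|\mu_0+\lambda\|_\infty\le\kappa\}.
\]
For $\lambda\in\Lambda_\tau$ define, in the notation \eqref{mutau},
\[
\nu_n^\lambda=\mu_{\min\{\tau,n\}}+\lambda,\qquad\psi_n^\lambda=\cB(\nu_n^\lambda)\in T(\Gamma).
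\]
Both $\nu_n^\lambda$ and $\nu_{n+1}^\lambda$ have norm at most $k_n$.

\subsection{Convergence in $B(\Gamma)$}\label{sub:conv}

\begin{prop}\label{conv}
Let $\tau$ be slow. Then $\psi_n^\lambda$ converges in norm, uniformly in $\lambda\in\Lambda_\tau$, to a point $\psi^\lambda\in\Cl(T(\Gamma))$. Moreover:
\begin{enumerate}
\item $|\psi^\lambda-\varphi_*|_p\le e_{n-1}+3\varepsilon_n$ for $n\ge1$ and $p\in Z_n$;
\item $|\psi^\lambda-\cB(\mu_0+\lambda)|_p\le2\varepsilon$ for $p\notin Z_0$;
\item $\|\psi^0-\varphi_0\|\le l+3\varepsilon$.
\end{enumerate}
\end{prop}

\begin{proof}
We omit the superscript $\lambda$. If $p\notin Z_j$, then $\nu_{j+1}=\nu_j$ over $\Delta(p,r_j)$, and Lemma \ref{path}(1) gives
\begin{equation}\label{near}
|\psi_{j+1}-\psi_j|_p\le\varepsilon_j\qquad(p\notin Z_j).
\end{equation}
Now let $p\in Z_j$, and assume $j\ge1$ or $\lambda=0$. In both cases $\lambda=0$ over $\Delta(p,r_j)$, since $\tau>j-1$ there. Lemma \ref{path}(2), applied to $\min\{\tau,j+1\}$, gives
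\begin{equation}\label{far}
|\psi_{j+1}-\varphi_t|_p\le\varepsilon_j,\qquad t=\min\{\tau(p),j+1\}\in(j-1,j+1].
\end{equation}

Let $m>n\ge1$. For $p\in Z_n$, let $j$ be the largest integer in $[n,m-1]$ with $p\in Z_j$. By \eqref{near}, $|\psi_m-\psi_{j+1}|_p\le\sum_{i>j}\varepsilon_i=\varepsilon_j$. Combining this with \eqref{far} and \eqref{Cn}, we get
\begin{equation}\label{star}
|\psi_m-\varphi_*|_p\le e_{j-1}+3\varepsilon_j\le e_{n-1}+3\varepsilon_n\qquad(p\in Z_n,\ m>n).
\end{equation}
For $p\notin Z_n$, \eqref{near} gives $|\psi_m-\psi_{n+1}|_p\le\varepsilon_n$. Using \eqref{star} for both $m$ and $n+1$, we conclude that
\[
\|\psi_m-\psi_{n+1}\|\le2e_{n-1}+6\varepsilon_n .
\]
The right side tends to $0$ and does not depend on $\lambda$. This proves the convergence, and (1) follows from \eqref{star}.

Summing \eqref{near} over $j\ge0$ gives (2). For $\lambda=0$, this also proves the bound in (3) at points outside $Z_0$. If $p\in Z_0$, let $j$ be the largest integer with $p\in Z_j$. Then \eqref{near}, \eqref{far} and the second inequality of \eqref{Cn} give $|\psi^0-\varphi_0|_p\le l+3\varepsilon_j$.
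\end{proof}

\subsection{The David extension}\label{sub:david}

\begin{prop}\label{david}
Let $\tau$ be slow and $\lambda\in\Lambda_\tau$. If $\psi^\lambda\notin T(\Gamma)$, then $\psi^\lambda$ is a David--Fuchsian b-group of growth at most $\omega$.
\end{prop}

\begin{proof}
Put $K_0=(1+\kappa)/(1-\kappa)$. Over $\{\tau=0\}$ we have $|\nu_n^\lambda|\le\kappa$. The set $\{j<\tau\le j+1\}$ lies in $Z_j$, hence outside $C_j$, and over it $|\nu_n^\lambda|\le k_j$. By \eqref{Cn},
\begin{equation}\label{K}
K_{\nu_n^\lambda}\le\max\{K_0,\omega\circ\pi\}\qquad\text{for all }n.
\end{equation}
By \eqref{expint} and Chebyshev's inequality, the maps $f_n=f_{\nu_n^\lambda}$ are David maps with common constants. They converge to $W_{\psi^\lambda}$ on $\D^*$. In particular, the affine maps sending $f_n(2),f_n(3)$ to $2,3$ converge to a nonconstant affine map. Theorem \ref{tukia} therefore gives a subsequence of $(f_n)$ converging uniformly on $\hat{\mathbb C}$ to a David map $f$ that extends $W_{\psi^\lambda}$.

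For $\gamma\in\Gamma$, the homeomorphism $f\gamma f^{-1}$ is a uniform limit of the M\"obius transformations $f_n\gamma f_n^{-1}$. So it is a M\"obius transformation, and it equals $\chi_{\psi^\lambda}(\gamma)$.

On a disk $U\Subset\D$, we have $\nu_n^\lambda=\mu_\tau+\lambda$ for all $n\ge N$, where $N$ depends on $U$. Then $f_n\circ f_N^{-1}$ is conformal on $f_N(U)$, and so is $f\circ f_N^{-1}$. Thus $f$ is locally quasiconformal on $\D$, and its dilatation $\mu_\tau+\lambda$ satisfies the bound \eqref{K}. Finally, $\psi^\lambda\in\Cl(T(\Gamma))\setminus T(\Gamma)=\partial T(\Gamma)$.
\end{proof}

\begin{theo}\label{exist}
Let $\dim T(\Gamma)=\infty$ and let $\omega$ be a gauge. Every accessible point $\xi\in\partial\hT(\Gamma)$ is the class of a David--Fuchsian b-group of growth at most $\omega$. In particular, such groups exist.
\end{theo}

\begin{proof}
We may assume \eqref{expint}. Take a path from Proposition \ref{lift}(1), and make the choices of Subsection \ref{sub:method}. Choose $b_0<b_1<\cdots$ with
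\[
b_n>\rho_n+r_n,\qquad b_{n+1}-b_n\ge1/s_{n+1}.
\]
Let $h$ vanish on $[0,b_0]$, satisfy $h(b_n)=n$, and be affine on each $[b_n,b_{n+1}]$. Put $\tau(p)=h(d(o,p))$.

Let $p\in Z_n$. Then $d(o,p)>b_n-r_n>\rho_n$, so $p\notin C_n$. On $\Delta(p,r_n)$ we have $d(o,\cdot)>b_n-2r_n$. If $n\ge1$, this bound is at least $b_{n-1}$, and $h$ is $s_n$-Lipschitz on $[b_{n-1},\infty)$. If $n=0$, we use that $h$ is $s_0$-Lipschitz everywhere. Hence $\tau$ is slow.

Since $\tau(p)\to\infty$ as $p\to\infty$, Proposition \ref{conv}(1) shows that $\psi^0-\varphi_*\in B_0(\Gamma)$. So the class of $\psi^0$ is $\xi\notin\hT(\Gamma)$. Therefore $\psi^0\notin T(\Gamma)$, and Proposition \ref{david} applies. Accessible points exist by Proposition \ref{lift}(2).
\end{proof}

\subsection{Which Jordan points are interior points}\label{sub:int}

To obtain a family of groups, we will let $\tau$ vanish on infinitely many large balls. We then need to detect degeneration along a single sequence of points of $R$.

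The map $J(z)=\coth(z/2)$ sends the strip $\St=\{|\operatorname{Im}z|<\pi/2\}$ conformally onto $\D^*$. It sends $0$ to $\infty$ and the two ends $\pm\infty$ to $\pm1$. It conjugates real translations to elements of $\Aut(\D)$.

\begin{lem}\label{strip}
If $H:\St\to\mathbb C$ is univalent and $\inf_{\mathbb R}|H'|>0$, then $S(H\circ J^{-1})$ is not Jordan.
\end{lem}

\begin{proof}
Otherwise $H$ has distinct limits in $\hat{\mathbb C}$ at the two ends of $\St$. One of them is finite. By Cauchy's estimate, $H'(t)\to0$ as $t\in\mathbb R$ tends to that end.
\end{proof}

For $\varphi\in\mathcal U$, let $\mathcal H(\varphi)$ be the closure of $\{A^*\varphi\mid A\in\Aut(\D)\}$ in $\mathcal U$. It is compact and $\Aut(\D)$-invariant. The next lemma is an analogue, for limits of Riemann maps, of the characterization of quasicircles by Hausdorff limits due to Benoist and Hulin \cite{BH}. Its first step is modelled on the derivation of an exponential dichotomy from the absence of bounded solutions \cite{SS}.

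\begin{lem}\label{hull}
If every element of $\mathcal H(\varphi)$ is Jordan, then $\varphi\in T(1)$.
\end{lem}

\begin{proof}
The family $\mathcal W=\{W_\theta\mid\theta\in\mathcal H(\varphi)\}$ is compact. For $g\in\mathcal W$ and $t\ge1$ put
\[
u_g(t)=|(g\circ J)'(t)|,\qquad m_g(t)=\min_{[1,t]}u_g .
\]
The function $g\circ J$ is holomorphic and univalent on $\{|z-t|<1\}$. Bieberbach's inequality therefore gives $|(\log u_g)'|\le4$.

\emph{Step 1. There is $N$ such that $m_g(t+N)\le m_g(t)/2$ for all $g\in\mathcal W$ and $t\ge1$.}
Suppose that for each $n$ this fails with $N=n$ for some $g_n$ and $t_n$. Let $x_n$ be a point where $u_{g_n}$ attains its minimum on $[1,t_n]$. Then
\[
u_{g_n}\ge\tfrac12u_{g_n}(x_n)\quad\text{on }[1,x_n+n].
\]
If $(x_n)$ has a bounded subsequence, we obtain in the limit some $g\in\mathcal W$ with $\inf_{[1,\infty)}u_g>0$. This contradicts Cauchy's estimate, because $g\circ J$ has the finite limit $g(1)$ at $+\infty$. So $x_n\to\infty$. Put $G_n=g_n\circ J$ and
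\[
H_n(z)=\frac{G_n(z+x_n)-G_n(x_n)}{G_n'(x_n)}.
\]
These maps are univalent on $\St$ and normalized at $0$, and their poles $-x_n$ tend to $-\infty$. By Koebe's distortion theorem, a subsequence converges to a univalent map $H:\St\to\mathbb C$, and $|H'|\ge1/2$ on $\mathbb R$. Each $S(H_n\circ J^{-1})$ has the form $A_n^*S(g_n)$, so $S(H\circ J^{-1})\in\mathcal H(\varphi)$. This contradicts Lemma \ref{strip}.

\emph{Step 2. The map $(g,\zeta)\mapsto g(\zeta)$ is continuous on $\mathcal W\times\partial\D$.}
By Step 1, $u_g\le m_g(t)$ at some point of $[t,t+N]$. Hence
\[
u_g(t)\le e^{4N}m_g(t)\le e^{4N}\,2^{-\lfloor(t-1)/N\rfloor}\max_{h\in\mathcal W}u_h(1).
\]
Integrating, we see that $g(x)\to g(1)$ as $x\downarrow1$, uniformly in $g$. The family $\mathcal W$ is invariant under conjugation by rotations. So $g(x\zeta)\to g(\zeta)$ uniformly on $\mathcal W\times\partial\D$, which proves the claim.

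\emph{Step 3. The curve $W_\varphi(\partial\D)$ is a quasicircle.}
Each $g\in\mathcal W$ is injective on $\partial\D$. By Step 2 and compactness, there is $c>0$ with $|g(\zeta)-g(-\zeta)|\ge c$ for all $g$ and $\zeta$. Also $|g|\le2$ on $\partial\D$, because $g\in\Sigma_0$.

Let $\zeta_1,\dots,\zeta_4\in\partial\D$ be in cyclic order, and put $z_i=W_\varphi(\zeta_i)$. Choose $A\in\Aut(\D)$ sending $0$ to the intersection of the geodesics $\zeta_1\zeta_3$ and $\zeta_2\zeta_4$. The points $A^{-1}\zeta_i$ form two antipodal pairs, and $W_\varphi\circ A$ differs from $W_{A^*\varphi}\in\mathcal W$ by a M\"obius transformation. Invariance of the cross-ratio gives
\[
\frac{|z_1-z_2|\,|z_3-z_4|}{|z_1-z_3|\,|z_2-z_4|}\le\frac{16}{c^2}.
\]
A Jordan curve on which this ratio is bounded for all cyclically ordered quadruples is a quasicircle, and its Riemann maps extend quasiconformally to the sphere (Ahlfors \cite{Ahl}). Thus $\varphi\in T(1)$.
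\end{proof}

\begin{theo}\label{crit}
Let $\Gamma$ be any Fuchsian group, and let $\varphi\in B(\Gamma)\setminus T(\Gamma)$ be Jordan. Then $\varphi$ has a limit at infinity that is not Jordan. Consequently,
\[
T(\Gamma)=\{\varphi\in B(\Gamma)\mid\varphi\text{ is Jordan and }\hat\varphi\in\hT(\Gamma)\}.
\]
\end{theo}

\begin{proof}
By \eqref{inv}, $\varphi\notin T(1)$. By Lemma \ref{hull}, some limit $\theta=\lim A_n^*\varphi$ is not Jordan. Suppose that $\pi(A_n(0))$ has a bounded subsequence. Along a further subsequence, $\gamma_nA_n\to A\in\Aut(\D)$ for suitable $\gamma_n\in\Gamma$. Then $\theta=A^*\varphi$ is Jordan, a contradiction. So $\theta$ is a limit at infinity. The last assertion follows from \eqref{liminf}.
\end{proof}

\section{A holomorphic family of David--Fuchsian b-groups}\label{sec:fam}

We now prove the main result. Recall that $D$ is the open unit ball of $\ell^\infty$.

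\begin{theo}\label{main}
Let $\Gamma$ be a Fuchsian group with $\dim T(\Gamma)=\infty$. Let $\omega$ be a gauge, $\varphi_0\in T(\Gamma)$ and $\delta>0$. There is a holomorphic bi-Lipschitz embedding $F:D\to B(\Gamma)$ with the following properties.
\begin{enumerate}
\item Every $F(a)$ lies in $\partial T(\Gamma)$ and is a David--Fuchsian b-group of growth at most $\omega$.
\item There is a bounded linear map $L:B(\Gamma)\to\ell^\infty$ with $L(F(a)-F(0))=a$. In particular, $F(D)$ is a complex submanifold of $B(\Gamma)$.
\item $\|F(a)-\varphi_0\|<\dist(\hat\varphi_0,\partial\hT(\Gamma))+\delta$ for all $a\in D$.
\end{enumerate}
\end{theo}

\begin{proof}
We let the structure degenerate on one sequence of balls, and we place the parameters on another.

\emph{Step 1. The data.}
We may assume \eqref{expint}. Put $\mu_0=\sigma(\varphi_0)$. The derivative $d_{\mu_0}\cB$ is surjective and $B_0(\Gamma)\ne B(\Gamma)$. So there is $\beta\in L^\infty(\Gamma)$ with
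\[
\kappa:=\|\mu_0\|_\infty+\|\beta\|_\infty<1,\qquad\theta:=d_{\mu_0}\cB(\beta)\notin B_0(\Gamma).
\]
Choose $c>0$ and points $w_n\in\D$ such that $q_n=\pi(w_n)\to\infty$ and $|\theta\langle w_n\rangle|\ge c$. Fix $0<\varepsilon<\min\{c/3,\delta/5\}$. Take $\xi$ and $(\varphi_t)$ from Proposition \ref{lift}(2), and make the choices of Subsection \ref{sub:method} with these $\varepsilon$, $\kappa$ and $\omega$.

By Theorem \ref{exist}, $\xi$ has a Jordan representative outside $T(\Gamma)$. Limits at infinity depend only on the class. So Theorem \ref{crit} gives $A_n\in\Aut(\D)$ such that $p_n=\pi(A_n(0))\to\infty$ and
\begin{equation}\label{bad}
A_n^*\varphi_*\to\theta_\infty\ \text{ locally uniformly, where $\theta_\infty$ is not Jordan.}
\end{equation}

\emph{Step 2. The slow function.}
We pass to subsequences of $(A_n)$ and $(w_n)$, choosing their terms alternately and leaving $r_n,s_n,C_n$ unchanged. In this way we arrange that the balls
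\[
U_n=\Delta(p_n,\,n/s_n+2r_n),\qquad V_n=\Delta(q_n,r_0)\qquad(n\ge1)
\]
are all pairwise disjoint, and that $U_n\cap C_n=\emptyset$. Define
\[
\tau(p)=\sum_{n\ge1}\max\{0,\ n-s_n\,d(p,p_n)\}.
\]
The $n$-th term is supported in $U_n$, and the sum is locally finite.

Let $p\in Z_m$. Then $\Delta(p,r_m)$ meets $\Delta(p_n,n/s_n)$ for some $n>m$, so it is contained in $U_n$. Hence $p\notin C_n\supset C_m$, and the oscillation of $\tau$ on $\Delta(p,r_m)$ is at most $2r_ms_n\le\eta_m$. Thus $\tau$ is slow. It vanishes on each $V_n$, so $q_n\notin Z_0$.

\emph{Step 3. The family lies in the Bers boundary.}
For $a=(a_n)\in D$ put
\[
\lambda(a)=\sum_{n\ge1}a_n\,\mathbf 1_{\pi^{-1}(V_n)}\,\beta\ \in\Lambda_\tau,\qquad P(a)=\psi^{\lambda(a)},
\]
where the sum is taken pointwise. The map $a\mapsto\lambda(a)$ is bounded and linear, so each $a\mapsto\psi_n^{\lambda(a)}$ is holomorphic. By the uniform convergence in Proposition \ref{conv}, $P:D\to B(\Gamma)$ is holomorphic.

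If $w$ is within hyperbolic distance $\rho$ of $0$, then $\tau(\pi(A_nw))\ge n-\rho$. Proposition \ref{conv}(1) therefore shows that $A_n^*(P(a)-\varphi_*)\to0$ locally uniformly. By \eqref{bad}, $\theta_\infty$ is a limit at infinity of $P(a)$. So $P(a)\notin T(\Gamma)$ by \eqref{liminf}. By Proposition \ref{david}, $P(a)$ is a David--Fuchsian b-group of growth at most $\omega$.

\emph{Step 4. The derivative.}
Define the bounded linear map $Q:B(\Gamma)\to\ell^\infty$ by $Q\varphi=(\varphi\langle w_n\rangle)_{n\ge1}$. Over $V_n$ we have $\mu_0+\lambda(a)=\mu_0+a_n\beta$, and both coefficients have norm at most $\kappa\le k_0$. Proposition \ref{conv}(2) and Lemma \ref{path}(1) give
\[
\bigl|P(a)\langle w_n\rangle-\cB(\mu_0+a_n\beta)\langle w_n\rangle\bigr|\le3\varepsilon\qquad(a\in D,\ n\ge1).
\]
The expression inside the absolute value is holomorphic in $a$. Cauchy's estimate on complex lines through $0$ yields
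\[
\bigl\|d_0(Q\circ P)(a)-(\theta\langle w_n\rangle a_n)_{n}\bigr\|_{\ell^\infty}\le3\varepsilon\|a\|_{\ell^\infty}\qquad(a\in\ell^\infty).
\]
The diagonal operator here has an inverse of norm at most $1/c$, and $3\varepsilon<c$. Hence $d_0(Q\circ P)$ is an automorphism of $\ell^\infty$.

By the inverse function theorem, for small $\varrho>0$ there is a holomorphic map $I:D\to D$ with $I(0)=0$ and $Q(P(I(a)))=Q(P(0))+\varrho a$. Put $F=P\circ I$ and $L=Q/\varrho$. If $\varrho$ is small enough, then $F$ is Lipschitz and $\|F(a)-F(0)\|\le\varepsilon$ on $D$.

Property (1) holds by Step 3. The identity $L(F(a)-F(0))=a$ shows that $F$ is bi-Lipschitz. It also shows that $B(\Gamma)=d_0F(\ell^\infty)\oplus\ker L$, and that in this splitting $F(D)-F(0)$ is the graph of a holomorphic map $D\to\ker L$. This proves (2). Finally, Propositions \ref{conv}(3) and \ref{lift}(2) give
\[
\|F(a)-\varphi_0\|\le l+4\varepsilon\le\dist(\hat\varphi_0,\partial\hT(\Gamma))+5\varepsilon,
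\]
which proves (3).
\end{proof}

\begin{Rem}
For any Fuchsian group $\Gamma'$, evaluation along a dense sequence in $\D$ embeds $B(\Gamma')$ linearly and isometrically in $\ell^\infty$. So every Teichm\"uller space, including the universal one, embeds holomorphically in the set of David--Fuchsian b-groups of $\Gamma$. The embedding is bi-Lipschitz for the Bers norms.
\end{Rem}

\subsection{The closure of the set of David--Fuchsian b-groups}

Let $\mathcal D(\Gamma)$ be the set of David--Fuchsian b-groups, and $\mathcal J(\Gamma)$ the set of topological quasi-Fuchsian b-groups.

\begin{theo}\label{closure}
Let $\dim T(\Gamma)=\infty$. Then
\[
\Cl(\mathcal D(\Gamma))=\Cl(\mathcal J(\Gamma))=\{\varphi\in\partial T(\Gamma)\mid\hat\varphi\in\partial\hT(\Gamma)\},
\]
and this is a nonempty proper subset of $\partial T(\Gamma)$. For every $\varphi_0\in T(\Gamma)$,
\[
\dist(\varphi_0,\mathcal D(\Gamma))=\dist(\hat\varphi_0,\partial\hT(\Gamma)).
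\]
\end{theo}

\begin{proof}
Let $X$ be the closed set on the right of the first formula. The class of any point of $\partial T(\Gamma)$ lies in $\Cl(\hT(\Gamma))$. So Theorem \ref{crit} gives $\mathcal D(\Gamma)\subset\mathcal J(\Gamma)\subset X$. The quotient map does not increase distances, which gives the inequality $\ge$ in the distance formula. The opposite inequality follows from Theorem \ref{main}(3).

Let $\varphi\in X$. For every $\varphi_0\in T(\Gamma)$,
\[
\dist(\varphi,\mathcal D(\Gamma))\le\|\varphi-\varphi_0\|+\dist(\hat\varphi_0,\partial\hT(\Gamma))\le2\|\varphi-\varphi_0\|.
\]
Letting $\varphi_0\to\varphi$, we get $X\subset\Cl(\mathcal D(\Gamma))$.

The set $X$ is nonempty by Theorem \ref{exist}. Since $B_0(\Gamma)\ne\{0\}$ and $T(\Gamma)$ is bounded, a ray from $0$ in $B_0(\Gamma)$ meets $\partial T(\Gamma)$. A point of intersection has class $0\in\hT(\Gamma)$, so it is not in $X$.
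\end{proof}

\section{Comparison with previous studies}\label{sec:comp}

The closest earlier result is the following.

\begin{theo}[Matsuda {\cite[Theorem 5.1]{Mat1}}]
Suppose that $R$ is of analytically infinite type, that $\short(R)>0$, and that $R$ carries infinitely many homotopically independent closed geodesics of bounded length. Then some holomorphic map from the unit ball of a Banach space to $B(\Gamma)$ takes its values in $\mathcal D(\Gamma)$ and has an image with infinite-dimensional tangent space.
\end{theo}

Theorem \ref{main} also covers surfaces with arbitrarily short geodesics, surfaces with only finitely many closed geodesics below any given length, bordered surfaces of finite topology, and the disk. For the surfaces treated in \cite{Mat1}, it gives embedded balls of $\ell^\infty$ arbitrarily close to every topological quasi-Fuchsian b-group. We have kept two ideas from \cite{Mat1}: large dilatation is placed far out on $R$, where its lift has small area, and the parameters are supported away from the degeneration.

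Tanigawa \cite{Tan} considered the assertion that, for every infinitely generated Fuchsian group of the first kind, the Bers boundary contains a one-dimensional analytic set of groups whose limit sets are Jordan curves. Matsuda \cite[Section 6]{Mat1} gave a counterexample to a statement on non-tangential limits used in that argument, and left the assertion open. Theorem \ref{main} proves it. Indeed, when $\Gamma$ is of the first kind, the limit set of $\chi_{F(a)}(\Gamma)$ is the image of $\partial\D$ under the David conjugacy.

If $\Gamma$ is finitely generated of the first kind, then $B_0(\Gamma)=B(\Gamma)$, and Theorem \ref{crit} says that every Jordan point is an interior point. This is the result of Bers \cite{B} and Maskit \cite{Mas} quoted in the introduction. For the trivial group, Gehring and Pommerenke \cite{GP} proved that a Jordan point with $\limsup_{p\to\infty}|\varphi|_p<2$ lies in $T(1)$. Miyachi \cite{Miy} characterized the developing maps whose classes lie in $\hT(1)$ or in its closure. We claim no novelty for Theorem \ref{crit} in these two cases.

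Finally, a \emph{maximal cusp} is a point $\varphi\in\partial T(\Gamma)$ for which $\chi_\varphi$ makes all the curves of a locally finite pants decomposition parabolic. In finite type, maximal cusps are dense in the Bers boundary \cite{McM}. Matsuda \cite{Mat2} used David--Fuchsian b-groups to show that they are not dense if $R$ is of infinite type, has at least two ends, and has a pants decomposition with lengths bounded above and below. For groups of the first kind, Theorem \ref{closure} removes the last two assumptions.

\begin{prop}
Let $\Gamma$ be torsion-free, infinitely generated and of the first kind. Then every maximal cusp is a limit of David--Fuchsian b-groups. In particular, maximal cusps are not dense in $\partial T(\Gamma)$.
\end{prop}

\begin{proof}
Let $\varphi$ be a maximal cusp, and let $c_1,c_2,\dots$ be the closed geodesics homotopic to its pants curves. They leave every compact set. Otherwise their lifts would accumulate on a geodesic of $\D$. Since $\Gamma$ is of the first kind, that geodesic is crossed by the axis of a hyperbolic element. One closed curve would then intersect infinitely many pants curves essentially, contradicting local finiteness.

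Let $\gamma_n\in\Gamma$ represent $c_n$. Choose $A_n\in\Aut(\D)$ sending $(-1,1)$ to the axis of $\gamma_n$, and a M\"obius transformation $M_n$ sending the fixed point of $\chi_\varphi(\gamma_n)$ to $\infty$. This fixed point is not in $W_\varphi(\D^*)$. So $H_n=M_n\circ W_\varphi\circ A_n\circ J$ is holomorphic and univalent on $\St$. It conjugates a real translation to a translation, so $H_n'$ is periodic.

After sliding $A_n(0)$ along the axis and changing $M_n$ by an affine map, we have $H_n(0)=0$, $H_n'(0)=1$ and $|H_n'|\ge1$ on $\mathbb R$. A subsequence converges to a univalent map $H$ with $|H'|\ge1$ on $\mathbb R$. Since $\pi(A_n(0))\in c_n$, the differential $S(H\circ J^{-1})=\lim A_n^*\varphi$ is a limit at infinity of $\varphi$. It is not Jordan, by Lemma \ref{strip}. By \eqref{liminf}, $\hat\varphi\notin\hT(\Gamma)$, so $\hat\varphi\in\partial\hT(\Gamma)$. Both assertions now follow from Theorem \ref{closure}.
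\end{proof}

\end{document}
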